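\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\sm}{\setminus}
\newcommand{\e}{\varepsilon}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Extension of isotopies of arbitrary plane compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isotopy of a plane continuum, starting at the identity, always extends to the plane, but an isotopy of a plane compactum need not. For compacta which remain uniformly perfect, Hoehn, Oversteegen and Tymchatyn showed that an extension exists exactly when small crosscuts can be carried along by homotopies which keep them small. We give a short proof of this characterization. The proof does not rely on the theorem for continua, and it applies to every plane compactum, which confirms a conjecture of the same authors.
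\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a subset of the complex plane $\C$. A continuous function $h\colon X\times[0,1]\to\C$ is an \emph{isotopy} if every $h^t=h(\cdot,t)$ is an embedding. An \emph{ambient isotopy} is an isotopy of $\C$ which consists of homeomorphisms onto $\C$ and starts at the identity. This paper concerns the question of which isotopies of a compact set $X$, with $h^0=\id_X$, are restrictions of ambient isotopies.

For holomorphic motions, S\l odkowski's theorem \cite{Sl} provides an extension whatever the set $X$ may be. For isotopies, Oversteegen and Tymchatyn \cite{OT} proved that an extension exists if $X$ is a continuum, while Fabel \cite{Fa} showed that it can fail to exist if $X$ is a convergent sequence. The main theorem of Hoehn, Oversteegen and Tymchatyn \cite{HOT} answers the question when the sets $h^t(X)$ are uniformly perfect with a common constant: $h$ extends if and only if small crosscuts can follow the isotopy and stay small. Their proof lifts the motion to the boundary circle of the universal cover of each complementary domain. It then moves a geodesic lamination derived from the Kulkarni--Pinkall partition, controls the leaves by a Gehring--Hayman inequality, and parameterizes them by means of a continuous midpoint function. The outcome is an isotopy of a continuum, to which \cite{OT} is applied.

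We prove this characterization for all plane compacta (Theorem~\ref{main}), as conjectured in \cite[Conjecture~1]{HOT}. We keep from \cite{OT,HOT} the idea of replacing moving crosscuts by hyperbolic geodesics and of controlling these by kernel convergence. Three changes shorten the argument.

First, we move only the crosscuts which bound the convex hulls of the sets $X\cap S$, where $S$ is a dyadic square. They form a null family, and the boundaries of the hulls form finite graphs. So no lamination is needed, and isotopy extension for finite graphs takes the place of \cite{OT}. Second, the maximum principle, used as in the classical proof of Lindel\"of's theorem \cite{Li}, takes the place of the Gehring--Hayman inequality. This is why uniform perfectness can be dropped. Third, we show that the geodesics stay disjoint by approximating $X$ with finite sets, so that the motion never has to be lifted to a boundary circle. (Restrictions of an isotopy to finite subsets were also studied in \cite{Fa}.)

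Beyond textbook facts, we use only Theorems~\ref{graph}, \ref{hyper} and~\ref{hejhal} below. We do not revisit the application to compacta with large components in \cite[Section~4]{HOT}, or the auxiliary criterion used for it.

\subsection{Notation}

We write $\disk$ for the open unit disk, $\rho$ for its hyperbolic distance, $B(z,r)$ for an open Euclidean disk, and $X^t$ for $h^t(X)$. Diameters are Euclidean, and the diameter of a path is that of its image. Compact sets are non-empty, and they converge in the Hausdorff metric. A \emph{crosscut} of a compact set $X$ is an open arc in $\C\sm X$ whose closure is an arc with two distinct endpoints in $X$. It is \emph{straight} if it is a line segment. A family of sets is \emph{null} if, for each $\e>0$, only finitely many of its members have diameter greater than $\e$.

\section{Preliminaries}

\subsection{Graphs and hyperspaces}

A \emph{finite graph} is a space homeomorphic to a compact polyhedron of dimension at most one. In particular, a finite set is a finite graph. The following is a standard parametric form of the Schoenflies theorem.

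\begin{thm}[see \cite{Ya}]\label{graph}
Every isotopy of a finite graph $\Gamma\subset\C$ which starts at the identity extends to an ambient isotopy.
\end{thm}

Indeed, a homeomorphism of $\C$ makes $\Gamma$ a subpolyhedron \cite[\S10]{Mo}. Restriction to $\Gamma$ is then a fiber bundle projection from the identity component of the homeomorphism group of $\C$ onto the component of the inclusion in the space of embeddings \cite[Corollary~1.1]{Ya}, so paths lift.

\begin{thm}[Borsuk--Mazurkiewicz \cite{BM}]\label{hyper}
The space of compact subsets of a continuum, with the Hausdorff metric, is path connected.
\end{thm}

\subsection{Bounded analytic maps}

In this subsection and the next, $D\subset\C$ is a fixed open round disk and $M=\diam D$.

\begin{thm}[Hejhal \cite{He}]\label{hejhal}
Let $K_n\to K$ be compact subsets of $D$, and let $z_n\to z$, where $z_n\in D\sm K_n$ and $z\in D\sm K$. Let $U_n$ and $U$ be the components of $D\sm K_n$ and $D\sm K$ containing these points. Let $\varphi_n\colon\disk\to U_n$ and $\varphi\colon\disk\to U$ be the analytic covering maps which send $0$ to $z_n$ and $z$ with positive derivative. Then $\varphi_n\to\varphi$ locally uniformly.
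\end{thm}

Hejhal's hypothesis is Carath\'eodory kernel convergence. It holds here because each compact subset of $U$ lies in almost all $U_n$, and a domain which lies in infinitely many $U_n$ misses $K$.

The next estimate is the classical reflection argument for Lindel\"of's theorem on radial limits.

\begin{lem}\label{lindelof}
Let $\varphi\colon\disk\to D$ be analytic and let $c\in\overline D$. Let $\sigma$ be a path which joins distinct points $p,q\in\overline\disk$ and otherwise lies in $\disk$. If $|\varphi-c|\le\delta$ on $\sigma\cap\disk$, then $|\varphi-c|\le\sqrt{M\delta}$ on the hyperbolic geodesic between $p$ and $q$.
\end{lem}

\begin{proof}
After an automorphism of $\disk$, we may assume that $p<q$ are real. Put $f=\varphi-c$, and let $\sigma'$ be the complex conjugate of $\sigma$. The bounded analytic function $g(z)=f(z)\overline{f(\bar z)}$ satisfies $|g|\le M\delta$ on $(\sigma\cup\sigma')\cap\disk$.

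Let $p<x<q$. If $x\notin\sigma$, then $\arg(z-x)$ changes along $\sigma$ by an odd multiple of $\pi$, so $\sigma$ followed by $\sigma'$ reversed has odd winding number about $x$. Hence $x$ lies in a bounded component of $\C\sm(\sigma\cup\sigma')$, and this component lies in $\disk$. The maximum principle for bounded functions allows the two exceptional boundary points $p,q$. So, whether or not $x\in\sigma$, we have $|f(x)|^2=|g(x)|\le M\delta$.
\end{proof}

We deduce a form of Koebe's lemma. The deduction follows that of the lemma on lifts of small paths in \cite[Section~3.2]{HOT}.

\begin{lem}\label{koebe}
Let analytic maps $\varphi_n\colon\disk\to D$ converge locally uniformly to a non-constant map $\varphi$. If the sets $E_n\subset\disk$ are path connected and $\diam\varphi_n(E_n)\to0$, then $\diam E_n\to0$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are $p_n,q_n\in E_n$ which converge to distinct points $p,q\in\overline\disk$, and the sets $\varphi_n(E_n)$ shrink to a point $c$. Apply Lemma~\ref{lindelof} to paths from $p_n$ to $q_n$ in $E_n$. In the limit we obtain $\varphi=c$ on the geodesic between $p$ and $q$, so $\varphi$ is constant.
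\end{proof}

\subsection{Straightening paths}

\begin{defn}
A \emph{cut} of a compact set $K\subset D$ is a path $\gamma\colon[-1,1]\to D$ whose endpoints are distinct points of $K$ and whose \emph{interior} $\gamma((-1,1))$ misses $K$. A cut need not be injective. Two cuts of $K$ are \emph{homotopic} if they are homotopic through cuts of $K$ with the endpoints fixed.
\end{defn}

Let $\gamma$ be a cut of $K$. Let $\varphi\colon\disk\to U$ be an analytic covering map of the component of $D\sm K$ which contains the interior of $\gamma$, and let $\hg\colon(-1,1)\to\disk$ be a lift of $\gamma$. By Lemma~\ref{koebe} with $\varphi_n=\varphi$, the lift extends continuously to $[-1,1]$. Its endpoints lie on $\partial\disk$, since $\gamma(\pm1)\notin U$.

For $|s|<1$, let $R_s$ be the geodesic ray from $\hg(s)$ to $\hg(1)$. The Schwarz--Pick lemma gives $|\varphi(z)-\varphi(w)|\le M\rho(z,w)$. Hence, by Lemma~\ref{lindelof},
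\begin{equation}\label{tail}
|\varphi(z)-\gamma(1)|\le\sqrt{M\diam\gamma([s,1])}+M\rho(z,R_s)\qquad(z\in\disk).
\end{equation}
If $z\to\hg(1)$ along a geodesic, then $\rho(z,R_s)\to0$ for each $s$, and so $\varphi(z)\to\gamma(1)$. The same holds at the other end. In particular, $\hg(-1)\ne\hg(1)$.

The pair $(\varphi,\hg)$ is unique up to an automorphism of $\disk$. Therefore exactly one such pair is \emph{normalized}, in the sense that $\hg(\pm1)=\pm1$ and $\hg(0)$ lies on the imaginary axis. Using this pair, define the \emph{straightening of $\gamma$ relative to $K$} by
\[
\gamma^*(s)=\varphi(s)\quad(-1<s<1),\qquad \gamma^*(\pm1)=\gamma(\pm1).
\]
By the above, $\gamma^*$ is a cut of $K$. Its interior is a complete hyperbolic geodesic of $U$, and Lemma~\ref{lindelof} gives
\begin{equation}\label{size}
\diam\gamma^*\le2\sqrt{M\diam\gamma}.
\end{equation}

\begin{lem}\label{cont}
Let $K_n\to K$ be compact subsets of $D$, and let cuts $\gamma_n$ of $K_n$ converge uniformly to a cut $\gamma$ of $K$. Then the straightenings $\gamma_n^*$ relative to $K_n$ converge to the straightening $\gamma^*$ relative to $K$, uniformly on $[-1,1]$ and in $C^1$ on compact subsets of $(-1,1)$.
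\end{lem}

\begin{proof}
First choose the covering maps and lifts so that $\hg_n(0)=\hg(0)=0$ and $\varphi_n'(0),\varphi'(0)>0$. By Theorem~\ref{hejhal}, $\varphi_n\to\varphi$ locally uniformly. Local inverses then converge as well, so $\hg_n\to\hg$ locally uniformly on $(-1,1)$. Whenever $n_j\to\infty$ and $s_j\to1^-$, Lemma~\ref{koebe} gives $\diam\hg_{n_j}([s_j,1))\to0$, and likewise at $-1$. Thus $\hg_n\to\hg$ uniformly on $[-1,1]$. In particular the endpoints converge, and hence so do the normalizing automorphisms. We may therefore pass to the normalized pairs and retain $\varphi_n\to\varphi$ and $\hg_n\to\hg$. This proves the $C^1$ statement.

For uniform convergence it remains, by symmetry, to show that $\varphi_n(r_n)\to\gamma(1)$ when $r_n\to1^-$. Fix $s\in(-1,1)$. The points $\hg_n(s)$ converge in $\disk$, so the hyperbolic distance from $r_n$ to the ray from $\hg_n(s)$ to $1$ tends to $0$. (In the upper half-plane, with $1$ sent to $\infty$, these rays are vertical and have bounded real parts.) By \eqref{tail},
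\[
\limsup_{n\to\infty}|\varphi_n(r_n)-\gamma(1)|\le\sqrt{M\diam\gamma([s,1])}.
\]
Now let $s\to1$.
\end{proof}

We say that $\alpha^*$ and $\beta^*$ \emph{cross} if $\alpha^*(u)=\beta^*(v)$, with distinct tangent lines, for some $u,v\in(-1,1)$. The case $\alpha=\beta$ is allowed. The next lemma is a familiar argument from hyperbolic geometry.

\begin{lem}\label{nocross}
Suppose that cuts $\alpha,\beta$ of $K$ are homotopic to injective cuts which are equal or have disjoint interiors. Then $\alpha^*$ and $\beta^*$ do not cross.
\end{lem}

\begin{proof}
Lift a homotopy of cuts to a map $(-1,1)\times[0,1]\to\disk$. By Lemma~\ref{koebe}, the image of $[s,1)\times[0,1]$ shrinks to a point as $s\to1$, and likewise at $-1$. So all the lifted paths have the same endpoints, and homotopic cuts have the same straightening up to parameterization. We may thus assume that $\alpha,\beta$ are themselves injective, and are equal or have disjoint interiors.

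A crossing lifts, under a common covering map, to two geodesics in $\disk$ whose four endpoints alternate on $\partial\disk$. These are also the endpoints of a lift of $\alpha$ and a lift of $\beta$, and the two lifts must therefore meet in $\disk$. This forces $\alpha=\beta$. As $\alpha$ is injective, the lifts meet at the same parameter, and so they coincide. But their endpoints differ.
\end{proof}

\subsection{Convex hulls in a dyadic grid}\label{sec:hulls}

Let $X\subset\C$ be compact, and fix a square grid in $\C$. Subdivide the squares into quarters $n$ times, and let $\Sq_n$ be the finite set of resulting closed squares which meet $X$. For $S\in\Sq_n$, let $C_S$ be the Euclidean convex hull of $X\cap S$. Its boundary $\partial C_S$ in $\C$ is a point, a segment or a simple closed curve. Put
\[
N_n=\bigcup_{S\in\Sq_n}C_S,\qquad
\Gamma_n=\bigcup_{S\in\Sq_n}\partial C_S,\qquad
Y=X\cup\bigcup_{n\ge0}\Gamma_n .
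\]
The compact sets $N_n$ decrease to $X$. Let $\QQ$ be the family of all straight crosscuts of $X$ which are contained in some $\partial C_S$. A point of $\partial C_S\sm X$ lies on a supporting line of $C_S$, between two points of $X\cap S$. Hence $\partial C_S\sm X$ is a union of members of $\QQ$, and $Y=X\cup\bigcup\QQ$.

\begin{lem}\label{hulls}
The family $\QQ$ is null and its members are pairwise disjoint. Each $\Gamma_n\cup\Gamma_{n+1}$ is a finite graph.
\end{lem}

\begin{proof}
Suppose that members $Q\subset\partial C_S$ and $Q'\subset\partial C_{S'}$ of $\QQ$ share a point $q$. If the squares are nested, let $\ell$ be a supporting line of the larger hull at $q$. If not, let $\ell$ be a line separating the interiors of the squares. In either case, each of $Q,Q'$ is an open segment through $q\in\ell$ which lies in a closed half-plane bounded by $\ell$. So each is the component of $\ell\sm X$ containing $q$, and $Q=Q'$. The family is null because each $\partial C_S$ has finite length and the squares form a null family.

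For distinct $S,S'\in\Sq_{n+1}$, the set $\partial C_S\cap\partial C_{S'}=C_S\cap C_{S'}$ is empty, a point or a segment. Hence $\Gamma_{n+1}$ is a finite graph. Now let $S\in\Sq_n$. A point of $\partial C_S$ which lies in $C_{S'}$, for a quarter $S'$ of $S$, lies in $\partial C_{S'}$. So $\Gamma_{n+1}$ contains $X\cap\partial C_S$ and every member of $\QQ$ in $\partial C_S$ whose endpoints lie in a common quarter. Any other member in $\partial C_S$ has its endpoints strictly separated by one of the two midlines of $S$, and by convexity there are at most four of these. Each of them is contained in $\Gamma_{n+1}$ or disjoint from it, by the first paragraph. Thus $\Gamma_n\cup\Gamma_{n+1}$ is $\Gamma_{n+1}$ with finitely many edges attached.
\end{proof}

It follows that $Y$ is compact, and so is $Y\sm Q$ for each $Q\in\QQ$.

\section{Main Theorem}

\begin{thm}\label{main}
Let $X\subset\C$ be compact, and let $h\colon X\times[0,1]\to\C$ be an isotopy with $h^0=\id_X$. The following conditions are equivalent.
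\begin{enumerate}
\item[(i)] $h$ extends to an ambient isotopy.
\item[(ii)] For every $\e>0$ there is $\delta>0$ with the following property. If $Q$ is a crosscut of $X$ and $\diam Q<\delta$, then $h$ extends to a homotopy $h_Q\colon(X\cup Q)\times[0,1]\to\C$ such that $h_Q^0=\id$ and, for all $t$,
\[ h_Q^t(Q)\cap X^t=\emptyset\quad\text{and}\quad\diam h_Q^t(Q)<\e. \]
\item[(iii)] Condition \textup{(ii)} holds for straight crosscuts.
\end{enumerate}
\end{thm}

The main theorem of \cite{HOT} is the equivalence of (i) and (ii) when the sets $X^t$ are uniformly perfect with a common constant.

If (i) holds, restrict the ambient isotopy to $X\cup Q$. Uniform continuity on a compact neighborhood of $X$ then gives (ii). Clearly (ii) implies (iii). We assume (iii) from now on and prove (i), first moving the set $Y$ and then filling in the hulls.

\subsection{Tracking the crosscuts}

Choose $1\ge\delta_1>\delta_2>\cdots$ tending to $0$, such that $\delta_j$ satisfies (iii) for $\e=1/j$. Carry out the construction of Section~\ref{sec:hulls} with a grid whose squares have diameter less than $\delta_1$. For $Q\in\QQ$ with $\delta_{j+1}\le\diam Q<\delta_j$, fix a homotopy $h_Q$ for $\e=1/j$. Let $\gamma_Q\colon[-1,1]\to\overline Q$ be an affine parameterization, and put $\gamma_Q^t=h_Q^t\circ\gamma_Q$. Since $\QQ$ is null,
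\begin{equation}\label{null}
\sup_t\diam\gamma_{Q_n}^t\to0\quad\text{for every sequence of distinct }Q_n\in\QQ.
\end{equation}
Choose a closed round disk $D'$ containing the closed $1$-neighborhood of $\bigcup_tX^t$, and an open round disk $D\supset D'$. All straightenings will be taken in $D$. Each $\gamma_Q^t$ is a cut of $X^t$.

Straightening relative to $X$ displaces the crosscuts already at time $0$. To obtain an isotopy of $Y$ which starts at the identity, we fix $\tau<0$ and add an initial time interval $[\tau,0]$.

\begin{lem}\label{start}
There is a continuous family of compact sets $K^t\subset D$, $t\in[\tau,0]$, each containing $X$ and missing $\bigcup\QQ$, such that $K^0=X$ and, for every $Q\in\QQ$, the straightening of $\gamma_Q$ relative to $K^\tau$ is a homeomorphism onto $\overline Q$.
\end{lem}

\begin{proof}
For $Q\in\QQ$ let
\[ V_Q=\bigcup_{q\in Q}B\bigl(q,\tfrac12\dist(q,Y\sm Q)\bigr). \]
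These are pairwise disjoint open subsets of $D'\sm X$. If $\ell$ is the line containing $Q$, then $V_Q$ is symmetric in $\ell$ and $V_Q\cap\ell=Q$. Moreover $V_Q$ is simply connected, as it deformation retracts to $Q$ along perpendiculars to $\ell$. A Riemann map conjugates the reflection in $\ell$ to a hyperbolic reflection of $\disk$, so $Q$ is a complete geodesic of $V_Q$. Thus $Z=D'\sm\bigcup_QV_Q$ has the properties required of $K^\tau$.

Every component of the complement of $Z$ in the sphere is simply connected, so $Z$ is a continuum. By Theorem~\ref{hyper} there is a path of compact subsets of $Z$ from $Z$ to $X$. Taking the union of each of them with $X$ gives $K^t$.
\end{proof}

Put $K^t=X^t$ for $t\in[0,1]$, and put $h^t=\id_X$ and $\gamma_Q^t=\gamma_Q$ for $t\in[\tau,0]$. For every $t\in[\tau,1]$, let $g_Q^t$ be the straightening of $\gamma_Q^t$ relative to $K^t$. By Lemma~\ref{cont}, $g_Q^t(s)$ is continuous in $(s,t)\in[-1,1]\times[\tau,1]$.

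\subsection{Moving geodesics}

\begin{lem}\label{disjoint}
For each $t\in[\tau,1]$, the paths $g_Q^t$, $Q\in\QQ$, are injective and have pairwise disjoint interiors.
\end{lem}

\begin{proof}
Let $Q,Q'\in\QQ$, possibly equal. We first show that $g_Q^t$ and $g_{Q'}^t$ do not cross. For $t\le0$ this is Lemma~\ref{nocross}, so let $t>0$.

Let $F\subset X$ be a finite set containing the endpoints of $Q$ and $Q'$, and put $F^t=h^t(F)$. Since $D$ is homeomorphic to $\C$, Theorem~\ref{graph} extends the motion of $F$ to an isotopy $(G^u)_{0\le u\le1}$ of homeomorphisms of $D$ with $G^0=\id$. The paths
\[ G^t\circ(G^u)^{-1}\circ\gamma_Q^u,\qquad0\le u\le t, \]
form a homotopy of cuts of $F^t$ from $G^t\circ\gamma_Q$ to $\gamma_Q^t$, and similarly for $Q'$. The cuts $G^t\circ\gamma_Q$ and $G^t\circ\gamma_{Q'}$ are injective, and are equal or have disjoint interiors. By Lemma~\ref{nocross}, the straightenings of $\gamma_Q^t$ and $\gamma_{Q'}^t$ relative to $F^t$ do not cross.

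Now let $F$ run through a sequence converging to $X$. By Lemma~\ref{cont}, these straightenings converge locally in $C^1$ to $g_Q^t$ and $g_{Q'}^t$. A transverse intersection persists under $C^1$-small perturbations, so the limits do not cross either.

Suppose that $g_Q^t(u)=g_{Q'}^t(v)$ with $u,v\in(-1,1)$. The two geodesics are tangent there, so they agree up to parameterization and have the same pair of endpoints. As $h^t$ is injective, the segments $Q,Q'$ have the same endpoints, and $Q=Q'$. If $u\ne v$, consider the deck transformation of the normalized covering map which takes $u$ to $v$. By tangency it preserves $(-1,1)$, and it has no fixed point in $\disk$, so it is a translation along $(-1,1)$. Then $g_Q^t$ takes the value $g_Q^t(u)\notin K^t$ at parameters tending to $1$. This contradicts $g_Q^t(1)\in K^t$.
\end{proof}

Since $g_Q^\tau$ is a homeomorphism onto $\overline Q$, we can define $k\colon Y\times[\tau,1]\to\C$ by
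\[ k^t=h^t\ \text{ on }X,\qquad k^t=g_Q^t\circ(g_Q^\tau)^{-1}\ \text{ on }\overline Q\quad(Q\in\QQ). \]
The two formulas agree at the endpoints of $Q$.

\begin{lem}\label{isoY}
The function $k$ is an isotopy of $Y$, and $k^\tau=\id_Y$.
\end{lem}

\begin{proof}
Clearly $k^\tau=\id_Y$. The interior of $g_Q^t$ misses $K^t\supset X^t$, so each $k^t$ is injective by Lemma~\ref{disjoint}. As $Y$ is compact, it remains to check continuity.

We know that $k$ is continuous on $X\times[\tau,1]$ and on each $\overline Q\times[\tau,1]$. So it suffices to consider a sequence $(y_n,t_n)\to(y,t)$ in which the points $y_n$ lie in distinct crosscuts $Q_n\in\QQ$. Let $a_n$ be an endpoint of $Q_n$. Since $\QQ$ is null, $a_n\to y$ and $y\in X$. By \eqref{size} and \eqref{null}, $|k^{t_n}(y_n)-h^{t_n}(a_n)|\to0$. Hence $k^{t_n}(y_n)\to h^t(y)=k^t(y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

In this subsection isotopies are parameterized by $[\tau,1]$. By Lemmas~\ref{hulls} and~\ref{isoY} and Theorem~\ref{graph}, for each $n\ge0$ there is an ambient isotopy $G_n$ which agrees with $k$ on $\Gamma_n\cup\Gamma_{n+1}$. Put $H_0=G_0$ and, for $n\ge1$,
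\[
H_n^t=\begin{cases}G_n^t&\text{on }N_n,\\ H_{n-1}^t&\text{on }\C\sm N_n.\end{cases}
\]
We check by induction that $H_n$ is an ambient isotopy. Since $\Gamma_n\subset N_{n-1}$, both $H_{n-1}$ and $G_n$ agree with $k$ on $\Gamma_n$. If $S\in\Sq_n$ and $C_S$ has interior, then $H_{n-1}^t$ and $G_n^t$ both map $C_S$ onto the closed Jordan domain bounded by $k^t(\partial C_S)$. So $(H_{n-1}^t)^{-1}\circ H_n^t$ maps each such $C_S$ homeomorphically onto itself, and it fixes every point outside their interiors. These interiors are disjoint and finite in number, so $H_n$ is an ambient isotopy.

For $S\in\Sq_n$, the interior of any hull of a later generation either lies in $C_S$ or misses $C_S$. Hence
\begin{equation}\label{trap}
H_m^t(C_S)=G_n^t(C_S)\qquad(S\in\Sq_n,\ m\ge n).
\end{equation}
The compact set $G_n^t(C_S)$ has boundary $k^t(\partial C_S)$, so its diameter is at most
\[ \omega_n=\sup\{\diam k^t(Y\cap S):S\in\Sq_n,\ t\in[\tau,1]\}, \]
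and $\omega_n\to0$ by the uniform continuity of $k$. For $m\ge n$ we have $H_m^t=H_n^t$ off $N_n$, and so \eqref{trap} gives $|H_m-H_n|\le\omega_n$ everywhere. Thus $H_n$ converges uniformly to a continuous map $H\colon\C\times[\tau,1]\to\C$.

Let $x\in X\cap S$ with $S\in\Sq_n$. Then $H^t(x)\in G_n^t(C_S)$ and $h^t(x)\in k^t(Y\cap S)$. Both sets contain $k^t(\partial C_S)$, so $|H^t(x)-h^t(x)|\le2\omega_n$. Therefore $H^t=h^t$ on $X$.

In particular, $H^t$ is injective on $X$. Let $z\notin X$, and choose $n$ with $z\notin N_n$. Off $N_n$, the map $H^t$ equals the homeomorphism $H_n^t$, and $H^t(N_n)\subset H_n^t(N_n)$ by \eqref{trap}. So no other point has the same image as $z$. Hence $H^t$ is injective, and it is open by invariance of domain. It is proper because it equals $G_0^t$ outside a compact set. So $H^t$ is a homeomorphism onto $\C$.

Finally, $H^0$ fixes $X$ pointwise. Hence $H^t\circ(H^0)^{-1}$, $0\le t\le1$, is an ambient isotopy which extends $h$. \qed

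\medskip

Conjecture~1 of \cite{HOT} asserts that, for every plane compactum, (i) is equivalent to the version of (ii) in which each $h_Q$ is an isotopy. That version follows from (i) by restriction, and it implies (ii). So Theorem~\ref{main} proves the conjecture.

\end{document}
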